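# Least Distortion of Paths and Surfaces in Poisson–Delaunay Mosaics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Voronoi path of a line segment in a Poisson–Delaunay mosaic in $\mathbb R^d$ is about $\sqrt{2d/\pi}$ times as long as the segment. We prove that for the *shortest* path this factor stays bounded and tends to $2/\sqrt3$. More generally, least-volume Delaunay surfaces of dimension $p$ exceed their Euclidean counterparts by a factor that does not depend on the boundary. On the logarithmic scale, this factor follows the distortion of Voronoi scapes until $d$ is about $p^2$, and then it stops growing.

## 1 Introduction

Let $A\subseteq\mathbb R^d$ be a stationary Poisson point process and $\Omega$ a polyhedral surface of dimension $p$, with $1\le p<d$. The *Voronoi scape* of $\Omega$ consists of the Delaunay $p$-simplices whose dual Voronoi cells meet $\Omega$. It is one of many Delaunay surfaces with the same boundary, and we write $\mu(\Omega)$ for the least volume among them. We study the *least distortion*,
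$$\mathcal L_{p,d}=\lim_{n\to\infty}\mathbb E\,\mu(Q_n)/n^p ,$$
in which $Q_n$ is a $p$-cube of side length $n$. For $p=1$, this is the stretch factor of long shortest paths, also known as the time constant of the Poisson–Delaunay graph.

Voronoi paths give $\mathcal L_{1,2}\le 4/\pi$ [BTZ00]. Still in the plane, [ChDe18] proves $1+2.47\cdot10^{-11}\le\mathcal L_{1,2}\le 35/(3\pi^2)$ and reports the experimental value $1.04$. In $\mathbb R^d$, [dCDe18] shows that Voronoi paths have distortion about $\sqrt{2d/\pi}$. Edelsbrunner and Nikitenko [EdNi20] introduce Voronoi scapes and prove that their expected distortion is exactly $\mathcal D_{p,d}=\binom{d/2}{p/2}$. For $d\ge 3$, we know of no earlier upper bound on $\mathcal L_{p,d}$ better than $\mathcal D_{p,d}$, which grows like $d^{p/2}$. We prove that $\mathcal L_{p,d}$ is bounded in $d$ for every $p$, and that
$$\lim_{d\to\infty}\mathcal L_{1,d}=\frac2{\sqrt3},\qquad\qquad \log\mathcal L_{p,d}=(1+o(1))\log\mathcal D_{p,\min\{d,\,p^2\}}, \tag{1}$$
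in which $o(1)$ goes to zero as $p\to\infty$, uniformly in $d>p$; see Table 1. We also prove that in every fixed dimension and codimension, $\mathcal L_{p,d}$ is the asymptotic ratio between the solutions of the discrete and the Euclidean Plateau problem, for every polyhedral boundary.

| range | Voronoi scape, $\mathcal D_{p,d}$ | least distortion, $\mathcal L_{p,d}$ |
|---|---|---|
| $p=1$ | $\sim\sqrt{2d/\pi}$ | $\to 2/\sqrt3$ |
| $p\ge2$ and $d\ge Cp^2\log p$ | $\Theta(d/p)^{p/2}$ | between $(cp/\log p)^{p/2}$ and $(Cp)^{p/2}$ |
| $p\ge\sqrt d$ | $\binom dp^{1/2+o(1)}$ | $\binom dp^{1/2+o(1)}$ |
| $p=d-1$ | $\sim\sqrt{2d/\pi}$ | at least $c\sqrt{d/\log d}$ |

*Table 1: The two distortions as $d\to\infty$. The constants $c,C>0$ are absolute.*

The sizes of empty balls and the shapes of typical Delaunay simplices in high dimensions are studied in [IKM25]. The closest precedents of our result on the Plateau problem concern codimension one, for random point sets with uniform spacing [ACR15] and for Poisson points in the plane [BrPi20].

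**Outline.** Section 2 treats Voronoi scapes as chains. Section 3 shows that the mosaic is locally neighborly, and Section 4 uses this to construct surfaces of small volume. Section 5 proves a percolation lemma, and Section 6 uses it to get a lower bound. Section 7 proves (1). Section 8 passes from cubes to arbitrary shapes. Section 9 lists what remains open.

## 2 Scapes as Chains

Let $\nu_d$ be the volume of the unit ball. We scale $A$ to have intensity $1/\nu_d$, so the closed ball $B(y,r)$ contains $r^d$ points on average. We write $k=d-p$, and $|\cdot|$ for the volume of an object in its own dimension. The letters $c,C$ denote positive absolute constants that may change from line to line. Expected numbers of tuples of points are computed with the Mecke formula [ScWe08, Corollary 3.2.3].

All chains have coefficients modulo 2. For a convex $j$-polytope $\tau$ in general position, let $\mathcal V(\tau)$ be the sum of the Delaunay $j$-simplices $\gamma$ whose dual cells $\gamma^*$ meet $\tau$, and extend $\mathcal V$ linearly to polyhedral chains. Then
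$$\partial\mathcal V(\tau)=\mathcal V(\partial\tau).$$
Indeed, the dual of a $(j-1)$-simplex meets $\tau$ in a segment or not at all, and the two endpoints of the segment account for all occurrences of the simplex on the two sides. We write $\mathcal V_x(\tau)$ for the scape of the translate of $\tau$ by $x$, which is in general position for almost every $x$.

Formally, $\mu(\Omega)$ is the infimum of $|S|$ over the Delaunay $p$-chains with $\partial S=\mathcal V(\partial\Omega)$, and $Q_n=[0,n]^p\subseteq\mathbb R^p\subseteq\mathbb R^d$. Clearly, $\mu(\Omega+\Omega')\le\mu(\Omega)+\mu(\Omega')$, and [EdNi20] gives $\mathbb E\,\mu(\Omega)\le\mathbb E|\mathcal V(\Omega)|\le\mathcal D_{p,d}|\Omega|$. Hence the limit that defines $\mathcal L_{p,d}$ exists, and
$$\mathcal L_{p,d}=\inf_{n>0}\mathbb E\,\mu(Q_n)/n^p\ \le\ \mathcal D_{p,d}\ \le\ \tbinom dp^{1/2}. \tag{2}$$
The last step is the Cauchy–Schwarz inequality, since [EdNi20] writes $\mathcal D_{p,d}$ as a first moment divided by the second moment, $1/\binom dp$, of the same variable. By the subadditive ergodic theorem [AkKr81], $\mu(Q_n)/n^p$ converges to $\mathcal L_{p,d}$ in probability.

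We will use scapes of polytopes that depend on $A$, so we need a bound that holds for fixed $A$. It combines the mixed complex of [Ede99, EdNi20] with a random shift, a device used for lattices in [BoDa15].

**Lemma 2.1 (Shifted Scapes).** *Let $\tau$ be a convex $j$-polytope and $0<\delta\le R$. Suppose every point of $\tau+B(0,\delta)$ is within distance $R$ of $A$. For $x$ uniform in $B(0,\delta)$, we have $\mathbb E_x|\mathcal V_x(\tau)|\le e\,(2dR/\delta)^j|\tau|$.*

*Proof.* Fix $y\in\tau$, and set $B=B(y,\delta)$ and $t=\delta/(2dR)$. For each $j$-simplex $\gamma$, the set $(\gamma^*\cap B)+t(\gamma-y)$ has volume $t^j|\gamma||\gamma^*\cap B|$ and lies in $B(y,\delta+2tR)$.

These sets have disjoint interiors. Indeed, if $u_i\in\gamma_i$ and $v_i\in\gamma_i^*$, then $\langle u_1-u_2,v_1-v_2\rangle\ge0$, so $v_1+tu_1=v_2+tu_2$ forces $u_1=u_2$. Hence
$$\sum\nolimits_\gamma|\gamma||\gamma^*\cap B|\le t^{-j}(1+1/d)^d|B|.$$
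The map $(y,v)\mapsto v-y$ on $\tau\times\gamma^*$ has Jacobian at most 1. The shifted polytope therefore meets $\gamma^*$ with probability at most $\int_\tau|\gamma^*\cap B(y,\delta)|\,dy/|B|$. Multiply by $|\gamma|$ and sum. ∎

Set $\rho=1+1/\sqrt d$. A *hole* is a closed ball of radius $\rho$ with no point of $A$ in its interior. A Delaunay simplex is *small* if its vertices lie on an empty sphere of radius at most $\rho$. If a simplex is not small, then each of its points lies in a hole. The holes and the small simplices that contain a point $x$ are determined by $A\cap B(x,4)$.

**Lemma 2.2 (Holes).** *For $d\ge C$, a hole meets $B(0,d^5)$ with probability at most $e^{-d^2}$. If $R$ is $1$ plus the largest distance from a point of this ball to $A$, then $\mathbb E R^{2j}\le C^j$ for $1\le j\le d$.*

*Proof.* Take a $1/(2\sqrt d)$-net of $B(0,d^5+2)$ with at most $d^{Cd}$ points. A hole gives an empty ball of radius $1+1/(2\sqrt d)$ around a net point, which has total probability at most $d^{Cd}\exp(-e^{\sqrt d/3})$. Similarly, $\mathbb P[R>1+r]\le d^{Cd}\exp(-(r-\frac12)^d)$ for $r\ge2$. This gives $\mathbb ER^{2d}\le C^d$, and Jensen's inequality gives the lower moments. ∎

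## 3 Local Neighborliness

The point of $A$ nearest to the origin is at distance about 1. We show that any few points at almost this distance span a Delaunay simplex, even though there are exponentially many to choose from. Deriving such a property from near-orthogonality is an idea from compressed sensing [CaTa05]; see [DoTa05] for the neighborliness of random polytopes.

**Lemma 3.1 (Neighborliness).** *There is an absolute constant $0<\varepsilon<10^{-3}$ such that the following holds for $p\le\varepsilon d$ and $\kappa=\varepsilon/p$. With probability at least $1-Ce^{-cd/p}$, any $p+1$ or fewer points of $A$ with $\|a\|^2\le1+\kappa$ span a Delaunay simplex.*

*Proof.* By [Ver12, Theorem 5.58], there is $c_0>0$ such that the Gram matrix of $m\le c_0d$ independent uniform unit vectors is within $1/20$ of the identity in operator norm, except with probability $2e^{-c_0d}$. Set
$$\theta=\min\{c_0/4,\,1/50\},\qquad \varepsilon=\theta/23,\qquad \beta(a)=\kappa+\tfrac12(\|a\|^2-1).$$
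We use two properties:

1. $\|a\|^2\ge1-\kappa$, and thus $\beta(a)\ge\kappa/2$, for all $a\in A$;
2. every $T\subseteq A$ with $\sum_T\beta\le\theta$ has its Gram matrix within $1/10$ of the identity.

Property 1 fails with probability at most $e^{-\kappa d/2}$. If it holds, then a set as in Property 2 has at most $2\theta/\kappa\le c_0d$ points, with squared norms within $2\theta$ of 1. It can violate Property 2 only if the Gram matrix of its directions is further than $1/20$ from the identity.

We bound the indicator of $\sum_T\beta\le\theta$ by $e^{2\theta d}\prod_Te^{-2d\beta}$. For $\|a\|^2\ge 1-\kappa$, we have $e^{-2d\beta(a)}\le\min\{1,\|a\|^{-2d}\}$, which has integral 2 against the intensity. The expected number of violating sets is therefore at most $\sum_m\frac{2^m}{m!}\,e^{2\theta d}\,2e^{-c_0d}\le Ce^{-cd}$.

Now assume both properties, and let $\gamma$ be a set of points as in the claim, so $\sum_\gamma\beta^2\le\frac92\varepsilon\kappa$. Call $U$ *admissible* if $\gamma\subseteq U\subseteq A$, $\sum_U\beta^2\le9\varepsilon\kappa$, and there is a vector $z=\sum_{U}w_aa$ with
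$$\langle a,z\rangle=\beta(a)\ \text{ on }U,\qquad w_a\le0\ \text{ on }U\setminus\gamma .$$
By Property 1, $\sum_U\beta\le18\varepsilon$. By Property 2, $z$ is unique and $\|z\|^2\le10\varepsilon\kappa$, so $\|z\|\le4\varepsilon$. There are finitely many admissible sets, and $\gamma$ is one of them. Choose $U$ to maximize $\|z\|$.

Suppose $\langle b,z\rangle>\beta(b)$ for some $b\in A$. Since $\|b\|\le1+\beta(b)$, we get $\beta(b)\le5\varepsilon$, so Property 2 applies to $T=U\cup\{b\}$. Let $z'$ be the shortest vector with $\langle a,z'\rangle=\beta(a)$ on $\gamma$ and $\langle a,z'\rangle\le\beta(a)$ on $T\setminus\gamma$. It exists because $T$ is linearly independent. By the Karush–Kuhn–Tucker conditions, $z$ is the unique solution of the same problem without $b$, so $\|z'\|>\|z\|$.

By the same conditions, $z'=\sum_{U'}w'_aa$, in which $U'$ is the set of tight constraints and $w'_a\le0$ outside $\gamma$. We have $w'=G^{-1}\beta$ for the Gram matrix $G$ of $U'$, and therefore
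$$\sum\nolimits_{U'\setminus\gamma}\beta^2\le\|w'-\beta\|^2\le\tfrac1{81}\sum\nolimits_{U'}\beta^2 .$$
So $U'$ is admissible, which contradicts the choice of $U$.

Hence $\langle a,z\rangle\le\beta(a)$ on $A$, with equality on $\gamma$. Equivalently, $\|a-z\|^2\ge1-2\kappa+\|z\|^2$ on $A$, with equality on $\gamma$. Thus $\gamma$ lies on an empty sphere. ∎

## 4 Snapped Triangulations

To beat the Voronoi scape, we triangulate the cube with mesh about $1/\sqrt p$ and snap each vertex to its nearest point in $A$. We first need a triangulation with few simplices.

**Lemma 4.1 (Economical Triangulation).** *For every $r>0$, there is a periodic triangulation of $\mathbb R^p$ with simplices of diameter at most $r$ and with at most $(Cp/r)^p$ top-dimensional simplices per unit volume.*

*Proof.* By scaling, we may assume $r=1/2$. Take a Poisson process of intensity $K^p/\nu_p$ on the unit torus and the Delaunay mosaic of its periodic lift. The torus has a $\frac18$-net of at most $(Cp)^p$ points, and a ball of radius $\frac18$ is empty with probability $\exp(-(K/8)^p)$. For a large absolute constant $K$, all circumradii are therefore at most $\frac14$ with probability at least $\frac34$.

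The expected number of $p$-simplices per period with circumradius at most $\frac14$ is bounded by the density of $p$-simplices in the stationary mosaic. By the Blaschke–Petkantschin formula [ScWe08, Theorem 7.3.1], this density is $K^pp^p\frac{(p-1)!}{p+1}\mathbb E|\Delta|$, in which $\Delta$ is spanned by $p+1$ uniform points on the unit sphere. Since $|\Delta|\le2^p/p!$, the density is at most $(2Kp)^p$. Markov's inequality finishes the proof. ∎

**Lemma 4.2 (Upper Bound).** *If $d\ge Cp^2\log(2p)$, then $\mathcal L_{p,d}\le(Cp)^{p/2}$.*

*Proof.* Triangulate $\mathbb R^p$ as in Lemma 4.1, with $r=\sqrt\kappa/5$. For each $p$-simplex $\sigma$, fix a vertex $y$, and call $\sigma$ *good* if

- the conclusion of Lemma 3.1 holds with $y$ as the origin;
- some $a_0\in A$ has $\|a_0-y\|^2\le1+r^2$;
- every point of $A\cap B(y,2)$ has squared distance at least $1-r^2$ from $\mathbb R^p$.

The second condition fails with probability $\exp(-(1+r^2)^{d/2})$. The third fails with probability at most $2^p(1-r^2)^{k/2}\nu_p\nu_k/\nu_d$, and $\nu_p\nu_k/\nu_d=\mathcal D_{p,d}$. So $\sigma$ is bad with probability at most $(Cd)^pe^{-cd/p}$.

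Let $\sigma$ be good, take $y=0$, and let $a\in A$ be nearest to some $v\in\sigma+B(0,r^2)$. Then $\|a\|\le2$. Write $s$ for the length of the projection of $a$ to $\mathbb R^p$, and note that the projection of $a_0$ has length at most $\sqrt2r$. We get
$$1-r^2+s^2\le\|a\|^2\le\|a_0\|^2+2\langle a-a_0,v\rangle\le1+2rs+12r^2 .$$
Thus $s\le5r$ and $\|a\|^2\le1+22r^2\le1+\kappa$. It follows that any $p+1$ or fewer such nearest points span a Delaunay simplex, whose diameter is at most 3.

Let $x$ be uniform in $B(0,r^2)$ and independent of $A$. Sending each vertex $v$ to $\mathcal V_x(v)$ defines a simplicial chain map, $\varphi$, into the abstract complex of finite subsets of $A$. We compare it with $\mathcal V_x$. Set $h=0$ on vertices. For a simplex $\tau$ of dimension $1\le j<p$, let $h(\tau)$ be the cone over $\varphi(\tau)+\mathcal V_x(\tau)+h(\partial\tau)$ whose apex is the image of a chosen vertex of $\tau$. By induction, this sum is a cycle, so
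$$\partial h(\tau)=\varphi(\tau)+\mathcal V_x(\tau)+h(\partial\tau). \tag{3}$$
If $\tau$ is a face of a good simplex, then $\varphi(\tau)$ and $h(\tau)$ are Delaunay chains, with
$$|\varphi(\tau)|\le\frac{3^j}{j!},\qquad |h(\tau)|\le\frac3{j+1}\big(|\varphi(\tau)|+|\mathcal V_x(\tau)|+|h(\partial\tau)|\big).$$
The statements about $\varphi$ also hold for $j=p$. Lemma 2.1 and induction give $\mathbb E_x|h(\tau)|\le(Cd^2R)^p$, with $R$ as in Lemma 2.2 for a ball centered at a vertex of $\tau$. The same bound holds for $\mathbb E_x|\mathcal V_x(\sigma)|$, whether $\sigma$ is good or bad.

Let $G$ be the sum of the good simplices contained in $Q_n$. By (3), the Delaunay chain
$$S=\varphi(G)+h(\partial G)+\mathcal V_x(Q_n+G)$$
has boundary $\mathcal V_x(\partial Q_n)$. We charge the last two terms to the bad simplices and to the $O(n^{p-1})$ simplices that meet $\partial Q_n$. Stationarity, the Cauchy–Schwarz inequality, and Lemma 2.2 give
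$$\mathcal L_{p,d}\le(Cp/r)^p\left(3^p/p!+d^{Cp}e^{-cd/p}\right).$$
By the assumption on $d$, the second term in the parentheses is at most the first. Hence $\mathcal L_{p,d}\le(C/r)^p\le(Cp)^{p/2}$. ∎

## 5 Sparse Defects

A lower bound must allow for surfaces that go out of their way to use atypical simplices. We control this with a lattice animal argument, as in [ChDe18], but with explicit dependence on the dimension.

**Lemma 5.1 (Sparse Defects).** *Let $H\subseteq\mathbb R^d$ be a linear subspace of dimension $s\ge1$, let $\ell>0$ and $0<\delta<1$, and let $W\subseteq H$ depend on $A$. Suppose that for each $z\in H$, the event that $W$ meets $B(z,\ell)$ is determined by $A\cap B(z,4\ell)$ and has probability at most $(\delta/200)^s$. Then, with probability tending to 1 as $n\to\infty$, no path in $H$ of length at most $n$ that starts in $B(0,n)$ visits more than $\delta n/\ell$ points of $W$ with pairwise distances at least $10\ell$.*

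*Proof.* Use $\ell$ as the unit of length, and let $Z$ be a maximal 1-separated subset of $H$. A ball of radius $r$ contains at most $(2r+1)^s$ points of $Z$, so for each $z$,
$$\sum_{z'\in Z}e^{-\delta s\|z-z'\|}\le\sum_{j\ge1}(3j/\delta)^se^{-(j-1)s}\le(9/\delta)^s .$$
Suppose a path visits $N=\lfloor\delta n\rfloor+1$ such points. Round its start and these points, in order, to $z_0,z_1,\dots,z_N\in Z$. Then $\sum\|z_i-z_{i-1}\|\le n+2N\le3N/\delta$, so there are at most $(2n+3)^s(9e^3/\delta)^{sN}$ possible sequences.

The points $z_1,\dots,z_N$ have pairwise distances at least 8. The events that $W$ meets their unit balls are therefore independent, and all of them occur with probability at most $(\delta/200)^{sN}$. The claim follows because $9e^3<200$. ∎

## 6 Slicing the Surface

In this section, $2\le p<d$ and $d\ge C$. Let $M$ be the span of $e_2,\dots,e_p$, and let $H=M^\perp$, which has dimension $k+1$. The translates of $H$ slice a $p$-chain into graphs. For a $p$-simplex $\gamma$, let $J(\gamma)$ be the volume of the projection of a unit $(p-1)$-cube in $M$ to the plane of $\gamma$. The coarea formula says
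$$\int_M\operatorname{length}\big(\gamma\cap(H+y)\big)\,dy=J(\gamma)\,|\gamma|. \tag{4}$$
Write $J$ for the value at a uniformly random $p$-plane. Then $J^2$ has the Wilks distribution, that of a product of independent $\mathrm{Beta}(\frac j2,\frac k2)$ variables for $2\le j\le p$ [And03, §8.4]. For every integer $m\ge1$, this gives
$$\mathbb EJ^{2m}\le\Pi_m^{-m},\qquad\text{in which}\quad\Pi_m=\prod_{j=2}^p\Big(1+\frac k{j+2m}\Big). \tag{5}$$

**Lemma 6.1 (Aligned Simplices).** *For $t>0$, the expected number of small $p$-simplices that meet $H\cap B(0,3)$ and have $J(\gamma)>t$ is at most $p^{Ck}\,\mathbb P[J>t]$.*

*Proof.* First suppose $p\le\sqrt d$, so $\rho\le1+1/p$ and $d\le2k$. Take a $\frac1p$-net of $B(0,5)$ with at most $(11p)^d$ points. A small simplex that meets $B(0,3)$ has all vertices within distance $1+2/p$ of one net point. The expected number of these simplices is thus at most $(11p)^d(1+2/p)^{d(p+1)}\le p^{Ck}$. By isotropy, requiring $J(\gamma)>t$ multiplies the expectation by $\mathbb P[J>t]$.

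Now suppose $p>\sqrt d$. The projection of $\gamma$ to $M$ is covered by that of $\partial\gamma$. For a small $\gamma$, the translations that make it meet $H\cap B(0,3)$ therefore have measure at most $7^{k+1}\nu_{k+1}|\partial\gamma|\le C^k|\partial\gamma|$. By stationarity and isotropy, it suffices to show that the sum of $|\partial\gamma|$ per unit volume is at most $d^{Ck}$.

This sum is at most $(k+1)\binom{d+1}{k+1}\,\mathbb E|\tau|/\mathbb E|\Delta|$, in which $\Delta$ is the typical Delaunay $d$-simplex and $\tau$ is a random $(p-1)$-face of $\Delta$. By Miles' formula [ScWe08, Theorem 10.4.4], $\Delta$ is a simplex inscribed in the unit sphere, with density proportional to its volume, scaled by an independent radius $\varrho$ with $\mathbb E\varrho^d=d$. In particular, $\mathbb E\varrho^{p-1}\le\mathbb E\varrho^d$.

Let $\Delta_j$ be spanned by the first $j+1$ points in a sequence of independent uniform points on the unit sphere. By [ScWe08, Theorem 8.2.3],
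$$\mathbb E|\Delta_j|^2=\frac{(j+1)\,d!}{(j!)^2\,(d-j)!\,d^j}.$$
Hence
$$\frac{\mathbb E|\tau|}{\mathbb E|\Delta|}\le\frac{\mathbb E\,|\Delta_{p-1}||\Delta_d|}{\mathbb E|\Delta_d|^2}\le\left(\frac{\mathbb E|\Delta_{p-1}|^2}{\mathbb E|\Delta_d|^2}\right)^{1/2}\le d^{3(k+1)/2},$$
as required. ∎

**Lemma 6.2 (Lower Bound).** *For every integer $m\ge1$, we have $\mathcal L_{p,d}^2\ge c\,p^{-Ck/m}\,\Pi_m$.*

*Proof.* Set $t^2=p^{C_1k/m}/\Pi_m$. Call a point of $H$ *defective* if it lies in a hole or in a small $p$-simplex with $J(\gamma)>t$. Let $W$ be the 1-neighborhood in $H$ of the defective points. By (5), $\mathbb P[J>t]\le p^{-C_1k}$. For a large absolute constant $C_1$, Lemmas 2.2 and 6.1 thus show that Lemma 5.1 applies with $\ell=2$ and $\delta=1/100$. By stationarity, it applies with the same probability in each translate $H+y$, with $y$ as the origin.

Fix $p$ and $d$, and let $n\to\infty$. With probability tending to 1, all points of $Q_n$ are within $\sqrt n$ of $A$, so the scape of each face of $Q_n$ lies within $\sqrt n$ of that face. Let $S$ be any Delaunay chain with $\partial S=\mathcal V(\partial Q_n)$. Consider the facet $F=Q_n\cap M$ and a generic point $y\in F$ further than $\sqrt n$ from $\partial F$.

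The odd-degree vertices of the graph $S\cap(H+y)$ are the points in which $H+y$ meets the scapes of $F$ and of the opposite facet. They lie within $\sqrt n$ of $y$ and of $y+ne_1$, respectively. The number of vertices of the first kind is odd. Indeed, the $\sqrt n$-neighborhoods of the faces are convex, so the projection of $\mathcal V(\partial F)$ to $M$ is homologous to $\partial F$ in $M\setminus\{y\}$, and the projection of $\mathcal V(F)$ covers $y$ an odd number of times. The graph therefore contains a simple path from $B(y,\sqrt n)$ to $B(y+ne_1,\sqrt n)$.

Let $x_0$ be the start of this path, and let $x_{i+1}$ be its last point at distance 20 from $x_i$, for $0\le i<\lfloor n/40\rfloor$. These points have pairwise distances at least 20, and the polygon through them has length at most $n$. If the conclusion of Lemma 5.1 holds in $H+y$, then at most $n/200$ of them lie in $W$. Each of the others starts a piece of the path of unit length without defective points, and these pieces are disjoint.

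So the path has length at least $n/60$ inside simplices with $J(\gamma)\le t$. By (4), $t|S|$ is at least $n/60$ times the measure of the points $y$ for which this conclusion holds. This measure does not depend on $S$, and its expectation is $(1-o(1))n^{p-1}$. Hence $\mathcal L_{p,d}\ge1/(60t)$. ∎

## 7 Least Distortion in High Dimensions

We begin with paths, for which the constant has a simple explanation. For large $d$, a Delaunay edge can be no longer than about 2, and a path must step sideways by about 1 to find its next point. The best edges therefore advance by $\sqrt3$.

**Theorem 7.1 (Shortest Paths).** $\lim_{d\to\infty}\mathcal L_{1,d}=2/\sqrt3$.

*Proof.* Fix $0<\eta<1/10$, and let $d$ be large in terms of $\eta$.

*Lower bound.* Define the *gain* of a vector $v$ as $g(v)=\sqrt3v_1-(\frac32+\eta)\|v\|$, and let $b$ be the length of its component normal to $e_1$. We have $\log b\le b-1$ and $b+\sqrt3v_1\le2\|v\|$. For $\|v\|\le2\rho\le2+2\eta$, this implies
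$$\log b+g(v)\le(\tfrac12-\eta)\|v\|-1\le-\eta .$$
In cylindrical coordinates, we get
$$\frac1{\nu_d}\int_{\|v\|\le2\rho}e^{(d-2)g(v)}dv=\frac{(d-1)\nu_{d-1}}{\nu_d}\iint\big(be^{g}\big)^{d-2}db\,dv_1\le Cd^2e^{-\eta(d-2)}\le\frac12 .$$
Call a sequence of distinct points of $A$ *fast* if its steps have length at most $2\rho$ and total gain at least $\eta\ell$. Summing over the number of steps, the expected number of fast sequences that start in a given ball of radius $2\ell$ is at most $(2\ell)^de^{-(d-2)\eta\ell}$. Choose $\ell=\ell(\eta)\ge100/\eta$ so that this is at most $\frac12(\eta/200)^d$.

Let $W$ consist of the points $x$ that lie in a hole or for which $B(x,\ell)$ contains a fast sequence. By Lemma 2.2, Lemma 5.1 applies with $H=\mathbb R^d$ and $\delta=\eta$.

Consider a shortest Delaunay path between the points nearest to $0$ and to $ne_1$. We may assume that its length is at most $2n$. With probability tending to 1 as $n\to\infty$, its endpoints are within $\sqrt n$ of $0$ and $ne_1$, and its points in $W$ are covered by $2\eta n/\ell$ balls of radius $10\ell$. Cut space into slabs of width $\ell/4$ normal to $e_1$. The path crosses at least $(1-C\eta)4n/\ell$ slabs that avoid these balls.

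In each such slab, take an arc of the path that crosses it and stays inside. The arc avoids all holes, so the edges that meet it have length at most $2\rho\le4$. If the arc is shorter than $\ell/2$, then its complete edges form a sequence that is not fast and advances by at least $\ell/4-8$. In either case, the length of the arc is at least
$$\frac{\sqrt3(\ell/4-8)-\eta\ell}{3/2+\eta}\ge\Big(\frac2{\sqrt3}-C\eta\Big)\frac\ell4 .$$
Hence $\mathcal L_{1,d}\ge2/\sqrt3-C\eta$.

*Upper bound.* Set $t=\sqrt3-2\eta$, $N=d^4$, and $n=Nt$. Let $Z$ be the half-cylinder of vectors with $v_1>t$ and $b\le1+\eta$. Starting with $a_0=0$, let $a_{i+1}$ be the point of $A$ in $a_i+Z$ with least first coordinate.

The searched regions are disjoint, so the steps are independent. In each step, the normal component is uniform in a ball, and $v_1-t$ is exponential with rate $(1+\eta)^{d-1}\nu_{d-1}/\nu_d$. It follows that $\mathbb E\|a_N-ne_1\|^2\le2N$. Given $a_1,\dots,a_N$, the rest of $A$ is a Poisson process outside the searched regions. Therefore, except with probability exponentially small in $d$:

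- every step has $v_1\le t+\eta$, and thus $\|v\|^2\le4-\eta$;
- the balls that have the steps as diameters contain no further point of $A$;
- the balls $B(a_1,\frac12)$ and $B(a_N,\frac12)$ contain no further point of $A$.

Here we use that all these radii are bounded away from 1, and that $t>3/2$ keeps the other $a_j$ out of the balls.

Let $x$ be uniform in $B(0,\frac14)$. On the above event, $a_1,\dots,a_N$ is a Delaunay path of length at most $2N$. Adding $\mathcal V_x([0,a_1])$ and $\mathcal V_x([a_N,ne_1])$ gives a chain with boundary $\mathcal V_x(\partial Q_n)$. If the event fails, we use $\mathcal V_x(Q_n)$ instead. Lemmas 2.1 and 2.2 and the Cauchy–Schwarz inequality give
$$\mathbb E\,\mu(Q_n)\le2N+Cd\sqrt N+o(1)=(2+o(1))N .$$
By (2), $\limsup_d\mathcal L_{1,d}\le2/t$. Letting $\eta\to0$ in both bounds completes the proof. ∎

**Theorem 7.2 (Least Surfaces).** *For $p\ge2$ and $d\ge Cp^2\log p$,*
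$$(cp/\log p)^{p/2}\le\mathcal L_{p,d}\le(Cp)^{p/2}.$$
*Furthermore, as $p\to\infty$ and uniformly in $d>p$,*
$$\mathcal L_{p,d}=\binom{\min\{d,p^2\}}{p}^{1/2+o(1)}=\mathcal D_{p,\min\{d,p^2\}}^{\,1+o(1)} .$$

*Proof.* First let $d\ge p^2$ and $d\ge C$. Apply Lemma 6.2 with $m=\lceil(k/p)\log p\rceil$. Then $p^{Ck/m}\le C^p$, and $j+2m\le C(k/p)\log p$ for $j\le p$. Hence $\Pi_m\ge(cp/\log p)^{p-1}$ and $\mathcal L_{p,d}\ge(cp/\log p)^{p/2}$. Together with Lemma 4.2, this proves the first claim.

If $d$ is too small for Lemma 4.2, then (2) gives $\mathcal L_{p,d}\le(ed/p)^{p/2}\le(Cp\log p)^{p/2}$. For all $d\ge p^2$, we therefore have $\log\mathcal L_{p,d}\sim\frac p2\log p\sim\frac12\log\binom{p^2}p$.

Now let $d\le p^2$. The upper bound is (2). For the lower bound, set $q=\min\{p,k\}$ and $\Lambda=\log\binom dp$, so $\Lambda\ge q\log(d/q)\ge q\log2$. Take $m=\lceil(k/q)\log^2p\rceil$ and $u=2m$. Then $p^{Ck/m}\le e^{Cq/\log p}=e^{o(\Lambda)}$. Moreover,
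$$\Pi_m=\frac{\binom{d+u}{k}}{\binom{k+u+1}{k}}=\frac{\binom{d+u}{p-1}}{\binom{p+u}{p-1}}\ \ge\ \frac{\binom dp}{q\binom{q+u+1}{q}} .$$
For the inequality, use the first quotient if $q=k$, and use the second quotient and $k+1\le p^2$ if $q=p$. Since $\log q=o(\Lambda)$, it remains to show that $\log\binom{q+u+1}q=o(\Lambda)$.

- If $q\ge d^{2/3}$, this logarithm is at most $(u+1)\log(q+1)\le Cd^{1/3}\log^3d=o(q)$.
- If $q<d^{2/3}$, then $\Lambda\ge\frac q3\log d$. Since $k\le q^2$, we have $u\le Cq\log^2p$, so the logarithm is $O(q\log\log p)$.

Hence $\log\mathcal L_{p,d}\sim\Lambda/2$. By (2), the same holds for $\log\mathcal D_{p,d}$, which gives the last equality in the claim. ∎

For $k=1$ and $m=\lceil\log d\rceil$, the product $\Pi_m$ telescopes, and Lemma 6.2 gives the last row of Table 1.

## 8 Arbitrary Shapes

We now fix $p$ and $d$ and show that the constant defined by cubes applies to all shapes. We use the following facts about flat chains modulo 2; see [Fle66] and [Fed69, 4.2.26].

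- A sequence of polyhedral chains with fixed boundary and bounded volume has a subsequence that converges locally in the flat norm to a rectifiable chain with this boundary and finite volume.
- At almost every point of a rectifiable chain, its blow-ups converge to the tangent plane, locally in the flat norm and as measures.
- A chain of finite volume with polyhedral boundary can be replaced by a polyhedral chain with the same boundary and arbitrarily little extra volume.
- The volumes of the slices of a chain by a 1-Lipschitz function integrate to at most the volume of the chain.

The proof follows the blow-up method of [FoMü92], with Voronoi scapes doing the gluing.

**Theorem 8.1 (Plateau Problem).** *Let $\Omega$ be a polyhedral $p$-chain, and let $\alpha$ be the infimum of the volumes of the polyhedral chains with boundary $\partial\Omega$. Then $\mu(n\Omega)/n^p$ converges in mean to $\mathcal L_{p,d}\,\alpha$ as $n\to\infty$.*

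*Proof.* Write $\mathcal L=\mathcal L_{p,d}$. Take a nearly optimal polyhedral chain and exhaust its faces by cubes. Since $\mu$ is subadditive and depends only on the boundary, we get $\limsup\mathbb E\,\mu(n\Omega)/n^p\le\mathcal L\alpha$. It thus suffices to show that every sequence $n\to\infty$ has a subsequence along which $\liminf\mu(n\Omega)/n^p\ge\mathcal L\alpha$ almost surely.

Set $\lambda=\log n$. Implicit constants may now depend on $d$, and $\tilde O$ also hides powers of $\lambda$ and factors independent of $n$. Choose the subsequence so that almost surely:

1. $\mu(nQ)/n^p\to\mathcal L|Q|$ for every $Q$ in a countable dense family of $p$-cubes;
2. for large $n$, every ball of radius $\lambda$ centered in $B(0,n^2)$ contains between 1 and $\lambda^{2d}$ points of $A$;
3. for large $n$, no ball of radius $\lambda^2$ centered in $B(0,n^2)$ contains $N=5dp$ disjoint Delaunay $p$-simplices of volume less than $n^{-1/2}$.

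Property 2 follows from Poisson tail bounds. A simplex as in Property 3 has a vertex at distance $O(n^{-1/(2p)})$ from the affine hull of the others, so this property fails with probability $\tilde O(n^{2d-N/(2p)})=o(1)$.

*Compactness.* Fix such a set $A$. Take Delaunay chains $S_n$ with $\partial S_n=\mathcal V(n\partial\Omega)$ and $|S_n|\le\mu(n\Omega)+1$, and pass to a subsequence that attains the lower limit, which we may assume is finite. Discard the components of $S_n$ that do not meet $\partial S_n$.

By Property 2, simplices that meet $B(0,n^2/2)$ have empty circumspheres of radius at most $\lambda$. By Property 3 and connectivity, each such simplex of $S_n$ is within $O(\lambda)$ of $\partial S_n$ or of a simplex of $S_n$ with volume at least $n^{-1/2}$. So there are $\tilde O(n^{p+1/2})$ of them.

Triangulate $n\partial\Omega$ into $\tilde O(n^{p-1})$ simplices of diameter at most 1. Coning face by face, as for (3), gives a polyhedral chain $P_n$ of volume $\tilde O(n^{p-1})$, within $O(\lambda)$ of $n\partial\Omega$, with boundary $\partial S_n+n\partial\Omega$. Along a further subsequence, $(S_n+P_n)/n$ converges to a rectifiable chain $T$ with $\partial T=\partial\Omega$, and the volume measures of $S_n/n$ converge to a measure $\vartheta$. We have $|T|\ge\alpha$. It remains to show that the density $f$ of $\vartheta$ with respect to volume on $T$ is at least $\mathcal L$ almost everywhere.

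*Cutting.* Fix $\eta>0$. At almost every point $z$ of $T$, blowing up gives a $d$-cube $K$ of side length $r$, disjoint from $\partial\Omega$, with a central $p$-section $Q$ that is parallel to a face and belongs to our family, such that:

- $\vartheta(K)\le(f(z)+\eta)r^p$;
- for large $n$, we can write $S_n+nQ=X_0+\partial U$ in the interior of $nK$, with $|X_0|+|U|/(nr)\le\eta^2(nr)^p$.

By averaging, there is a cube $K'$ concentric with $nK$, of side length between $(1-\eta)nr$ and $nr$, whose boundary slices $U$ in volume $O(\eta)(nr)^p$ and meets only $\tilde O(n^{p-1/2})$ simplices of $S_n$. Let $S'$ be the sum of the simplices of $S_n$ contained in $K'$. Then $\partial S'$ has $\tilde O(n^{p-1/2})$ simplices.

Let $X$ be the sum of $X_0\cap K'$, the slice of $U$, the part of $S_n\cap K'$ not in $S'$, and $nQ\setminus K'$. Then
$$\partial X=\partial S'+n\partial Q,\qquad|X|=O(\eta)(nr)^p .$$
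We may take $X$ to be polyhedral and, after nearest-point projection, contained in $nK$. Lemma 2.1 with $\delta=R=\lambda$ gives a generic $x\in B(0,\lambda)$ with $|\mathcal V_x(X)|=O(\eta)(nr)^p$.

*Gluing.* To a convex polytope $\tau\subseteq nK$, assign the complex of Delaunay simplices whose duals meet $\tau+B(0,\lambda)$. It grows with $\tau$ and is contractible by the nerve theorem. It contains $\mathcal V_x(\tau)$, it contains $\mathcal V(\tau)$ if $\tau$ is a face of $nQ$, and it contains $\tau$ itself if $\tau$ is a Delaunay simplex. The acyclic carrier theorem thus gives Delaunay chains $Y_1,Y_2$ with
$$\partial Y_1=\partial S'+\mathcal V_x(\partial S'),\qquad\partial Y_2=\mathcal V(n\partial Q)+\mathcal V_x(n\partial Q).$$
They lie within $2\lambda$ of $\partial S'\cup n\partial Q$ and use each simplex at most once. By Property 2, their volume is $\tilde O(n^{p-1/2})$.

The Delaunay chain $S'+\mathcal V_x(X)+Y_1+Y_2$ has boundary $\mathcal V(n\partial Q)$, so its volume is at least $\mu(nQ)$. Dividing by $(nr)^p$ and using Property 1, we get $\mathcal L\le f(z)+O(\eta)$. Letting $\eta\to0$ completes the proof. ∎

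## 9 Discussion

Our results say when the Voronoi scape is a good substitute for the least surface. On the logarithmic scale, it is optimal if $p\ge d^{1/2-o(1)}$. For fixed $p$, it loses a factor of order $d^{p/2}$, and snapping a triangulation to the nearest points avoids this loss.

For $p\ge2$, the answer is less precise than for paths. The two bounds in the first part of Theorem 7.2 differ by a factor $(C\log p)^{p/2}$, and we do not determine a limit as $d\to\infty$. *Does $\mathcal L_{2,d}$ converge, and to which constant?* At the other end, a gap of order $\sqrt{\log d}$ remains for hypersurfaces. *Does $\mathcal L_{d-1,d}/\mathcal D_{d-1,d}$ tend to 1?*
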